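\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\title{\bf Local $E_{11}$ at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct and classify, without any truncation, the algebras that
turn the non-negative level generators of $E_{11}$ into gauge
symmetries by means of Ogievetsky generators. In each dimension
$3\le D\le 11$ all of them, massless or massive, are subalgebras of one
undeformed algebra of tensor fields, and each is fixed by
finite-dimensional data. Those in which the forms keep their field
strengths are given by the Romans mass or by an embedding tensor obeying
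one linear and one quadratic constraint. No further condition arises at
any level, so that every gauging extends from the forms to all the
positive level generators, and it does so uniquely. We prove the
conjecture of Riccioni and West that every field of mixed symmetry is
pure gauge in this framework, and we extend it to the massive theories.
We give all the commutators in closed form, and we remove the Ogievetsky
fields of all the positive level generators with a single inverse Higgs
condition. Finally, we show that no Ogievetsky generator can act
non-trivially if space-time is built from the whole $l$ multiplet.
\end{abstract}

\section{Introduction}

The Kac-Moody algebra $E_{11}$ was proposed by West \cite{West} as a
non-linearly realised symmetry of the theory underlying the maximal
supergravities. Its decomposition with respect to $GL(D,\mathbb{R})$
contains the graviton, the scalars and all the forms of the
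$D$-dimensional theory, among them the $(D-1)$-forms dual to the mass
parameters \cite{forms}. These are followed by infinitely many fields of
mixed symmetry. The symmetries of a non-linear realisation are rigid,
whereas those of supergravity are local. For gravity and Yang-Mills
theory this gap was bridged in \cite{Og}. Each Taylor coefficient of a
gauge parameter is treated as a rigid parameter, and the extra Goldstone
fields are removed by the inverse Higgs mechanism \cite{IH}.

Riccioni and West \cite{RW} applied this idea to $E_{11}$. To the
non-negative level generators they added the momentum $P_a$ and a tower
of Ogievetsky, or Og, generators. They proposed that the massless
theories are non-linear realisations of the resulting algebra
$E_{11,D}^{local}$, and the massive theories of deformations
$\tilde E_{11,D}^{local}$, and they worked out three massive examples at
low levels. Riccioni, Steele and West \cite{RSW} extended the analysis
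to every dimension from three to nine and recovered the constraints on
the embedding tensor. Riccioni \cite{Ric} did the same for the gaugings
of the trombone symmetry.

The algebra of the forms alone is by now well understood. It comes from
a Lie superalgebra \cite{CJLP}, whose relation to $E_{11}$ was explained
in \cite{HJL}. A massive deformation is an odd derivation of this
superalgebra \cite{LLPS,THA,LP}, and this gives all the field strengths
in closed form \cite{GHP}. These constructions contain neither the Og
generators nor the generators of mixed symmetry.

Three questions about the local algebras have, as far as we know,
remained open. The first is whether they exist and are unique. The
massive algebras of \cite{RW,RSW,Ric} are obtained from an ansatz for
the form generators and their lowest Og generators, on which some of the
Jacobi identities are imposed. This gives necessary conditions, and it
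leaves out infinitely many identities involving the generators of mixed
symmetry, the higher Og generators and the Og generators of gravity. The
second question concerns the fields of mixed symmetry. It was found in
\cite{RW}, at second order in the coordinates, that the four-dimensional
dual graviton requires extra generators, called $\overline{\rm Og}$,
which shift its curvature. It was conjectured there that all fields of
mixed symmetry are gauged away completely. The third question, with
which \cite{RW} ends, is how to introduce Og generators when $P_a$ is
completed to the $l$ multiplet \cite{l1}, as it must be if the negative
level generators are to be kept.

We answer all three questions here. We show that every local algebra
consists of vector fields and of $E_{11}$-valued tensor fields $z(y)$
with their pointwise, undeformed commutator. The components of $z$ of
mixed symmetry are always arbitrary, which proves the conjecture. We
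then find all the possibilities for the form components. If the forms
are to keep their field strengths, they must obey
\begin{equation}
 dz=\Theta z \ ,
\end{equation}
where $\Theta$ is an odd derivation of square zero. The mass parameters
therefore select a subalgebra of one fixed algebra. This was known for a
Scherk-Schwarz reduction, by going one dimension up \cite{RW}, and it
holds equally for the Romans theory and for every gauging. The third
question has a negative answer, because the first prolongation of
$E_{11}$ in the $l$ representation vanishes.

Several of our tools are borrowed. The passage from an abstract algebra
to tensor fields is a case of the realisation theorem for transitive Lie
algebras \cite{GS}. The special status of forms among tensor fields is
Rudakov's theorem \cite{Rud}, and the use of quadratic operators to prove
statements of this kind is familiar in that subject, see for instance
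\cite{LLZ}. Lie algebras of closed forms with values in a differential
graded Lie algebra, and in particular in a cone, were studied by
Alekseev and \v{S}evera \cite{AS}. We prove directly what we need of
these results.

Section 2 defines the local algebras and realises them as tensor fields.
Section 3 treats the generators of mixed symmetry and section 4 completes
the classification. In section 5 we identify the algebras of the massless
and massive supergravities and compute their commutators, and in section
6 we carry out the non-linear realisation. Section 7 deals with the $l$
multiplet, and we conclude in section 8.

\section{Local algebras as algebras of tensor fields}

In this section we say precisely what a local extension of $E_{11}$ is,
and we show that all such extensions lie in a single algebra. We take
$3\le D\le 11$. The nodes $1,\dots,10$ of the Dynkin diagram form a line
and node 11 is attached to node 8. One deletes node $D$ for $D\le 8$,
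nodes 9 and 11 for $D=9$, nodes 10 and 11 for IIA, node 9 for IIB and
node 11 for $D=11$.

The level zero subalgebra is $gl(D)\oplus\fg$, where $gl(D)$ has
generators $K^a{}_b$ and $\fg$ is the Lie algebra of the internal
symmetry group $G$. We call the eigenvalue of $K=K^a{}_a$ the
\emph{degree}. The positive level subalgebra $\fn$ is generated by
forms. Its generators of degree $n$ thus have $n$ upper indices, and they
decompose into Young diagrams with $n$ boxes, in which columns of height
$D$ are kept. To allow for trombone gaugings we introduce a generator $T$
that acts on $\fn$ like $K$ and commutes with level zero, and we set
\begin{equation}
 \RR_0=\fg\oplus\mathbb{R}T \ ,\qquad \fp=\RR_0\ltimes\fn \ .
\end{equation}
A local algebra need not contain $T$.

Let $\Lambda^p$ be the space of constant $p$-forms in auxiliary
coordinates $y^a$. We split
\begin{equation}
 \fp=\ff\oplus\fm \ ,\qquad
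 \ff=\bigoplus_{p=0}^D\Lambda^p\otimes\RR_p \ ,
\end{equation}
where $\fm$ collects the diagrams with at least two columns and the
$\RR_p$ are finite-dimensional. We call $p$ the \emph{rank}. Every
diagram in a tensor product contains the diagrams of the factors, so
$\fm$ is an ideal. By Schur's lemma the commutator in $\fp/\fm$ has the
form
\begin{equation}
 [\omega u,\eta v]=(-1)^{pq}\,\omega\eta\,[u,v] \ ,\qquad
 u\in\RR_p \ ,\quad v\in\RR_q \ .
\end{equation}
The Jacobi identity says that $\RR=\bigoplus_p\RR_p$ is a Lie
superalgebra, in which $\RR_p$ has the parity of $p$ and brackets of rank
greater than $D$ are zero. All odd objects below anticommute with odd
forms.

The momentum, the $gl(D)$ generators and the Og generators of gravity
form the algebra $W=\bigoplus_{n\ge-1}W_n$ of polynomial vector fields,
with $P_a=\partial_a=\partial/\partial y^a$ and $K^a{}_b=y^a\partial_b$.
By a \emph{local algebra} we mean a Lie algebra $L$, together with a map
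$\pi$, that has the following properties.
\begin{itemize}
\item[(i)] $L$ contains $W$ and is the sum of the eigenspaces $L_n$,
$n\ge-1$, of $K$. The space $L_{-1}$ is spanned by the $P_a$.
\item[(ii)] $\pi:L_{\ge0}\to gl(D)\ltimes\fp$ is a homomorphism whose
image contains $\fn$. It fixes $K^a{}_b$ and annihilates $W_n$ for
$n\ge1$. An element of $L_0$ acts on $P_a$ as the $gl(D)$ part of its
image does.
\item[(iii)] No non-zero element of $\ker\pi$ commutes with all the
$P_a$.
\end{itemize}
The elements of $\ker\pi$ are the Og generators. Condition (ii) says
that modulo Og generators the commutators are those of $E_{11}$, and
(iii) excludes Og generators that do nothing. These are the features
shared by the commutators written down in \cite{RW,RSW,Ric}. We assume
nothing about the representations of the Og generators, or about the
commutators of the positive level generators with $P_a$. Two local
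algebras are identified if they are related by an isomorphism that fixes
$W$ and respects $\pi$.

We first split off gravity. For $n\ge0$ let $N_n\subset L_n$ consist of
the elements annihilated by any $n+1$ commutators with momenta, and let
$N=\bigoplus_nN_n$. Taking these commutators maps $L_n$ to the tensors
with $n+1$ symmetric indices and values in $L_{-1}$, and it maps $W_n$
bijectively onto them. Hence $L=W\oplus N$. Next let $z\in N_n$ and
$w\in L_m$, and act with $n+m+1$ momenta on $[z,w]$. A term can survive
only if $n$ momenta act on $z$ and $m+1$ on $w$, and it then lies in
$[N_0,L_{-1}]=0$. Thus $N$ is an ideal. Since $\pi$ preserves the degree,
(ii) gives $\pi(N)\subset\fp$.

To $z\in N$ we now associate the polynomial
\begin{equation}
 z(y)=\pi\big(e^{y^a\ad P_a}z\big)\ \in\ \fp[y] \ . \label{real}
\end{equation}
The exponential is an automorphism of $L$, so that
$[z,w](y)=[z(y),w(y)]$. It sends a vector field $\xi$ to
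$\xi^a(y)P_a+\partial_a\xi^b(y)K^a{}_b$ plus terms in $W_{\ge1}$, and
therefore
\begin{equation}
 [\xi,z](y)=\xi^a\partial_az(y)+\partial_a\xi^b\,[K^a{}_b,z(y)]
 \equiv\LL_\xi z(y) \ , \label{lie}
\end{equation}
which is the Lie derivative. The kernel of the map (\ref{real}) is
graded, stable under $P_a$ and contained in $\ker\pi$. An element of
lowest degree in it commutes with all the $P_a$, so the kernel vanishes
by (iii).

We have shown that \emph{every local algebra is canonically a
subalgebra}
\begin{equation}
 L=W\ltimes N\ \subset\ W\ltimes\fp[y] \ , \label{ambient}
\end{equation}
\emph{with $\pi$ given on $N$ by evaluation at $y=0$.} Conversely, any
$W$-invariant subalgebra $N\subset\fp[y]$ whose values at the origin
include $\fn$ clearly gives an algebra obeying (i)--(iii). The grade of
an Og generator in the sense of \cite{RW} is its order of vanishing at
$y=0$.

\section{The generators of mixed symmetry}

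We next show that $N$ always contains $\fm[y]$. Write $t=y^1$, and let
$H$ be the action of $K^1{}_1$ on the values of a tensor field, so that
$H$ counts the occurrences of the index 1. For a polynomial $f$ put
$B_f=\LL_{f\partial_1}$. Eq. (\ref{lie}) gives
\begin{equation}
 B_{tf}=tB_f+fH \ ,\qquad B_{t^2f}=t^2B_f+2tfH \ ,\qquad
 [B_f,t]=f \ ,\qquad B_1=\partial_1 \ ,
\end{equation}
and hence
\begin{align}
 B_{t^2f}B_1&=t^2B_f\partial_1+2tfH\partial_1 \ ,\nonumber\\
 B_{tf}B_t&=t^2B_f\partial_1+tf\partial_1+tB_fH+tfH\partial_1+fH^2 \ ,\\
 B_fB_{t^2}&=t^2B_f\partial_1+2tf\partial_1+2tB_fH+2fH \ .\nonumber
\end{align}
All the derivatives cancel in the combination
\begin{equation}
 B_{t^2f}B_1-2B_{tf}B_t+B_fB_{t^2}=-2f\,H(H-1) \ . \label{key}
\end{equation}
It follows that $N$ is stable under $fH(H-1)$ for every polynomial $f$.
This operator annihilates the forms, in which no index is repeated.

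We proceed by induction on the degree. Suppose that $\fm_k[y]\subset N$
for $k<n$, and let $v\in\fm_n$. There is a $z\in N_n$ with $z(0)=v$, and
$z-v$ takes values in degrees less than $n$. Then $fH(H-1)(z-v)$ lies in
$\bigoplus_{k<n}\fm_k[y]\subset N$, and so
\begin{equation}
 f\,H(H-1)v\in N\qquad\text{for all } f \ . \label{fv}
\end{equation}
The vectors $w\in\fm_n$ such that $fw\in N$ for all $f$ form a $gl(D)$
submodule, by eq. (\ref{lie}). On the highest weight vector of a diagram
with $c\ge2$ columns, $H(H-1)$ has the non-zero eigenvalue $c(c-1)$. By
eq. (\ref{fv}) the submodule contains every highest weight vector, and it
is therefore all of $\fm_n$. This completes the induction.

We conclude that \emph{every local algebra, massless or massive, contains
the ideal $\fm[y]$.} The Og generators of grade $k$ associated to a
generator of mixed symmetry thus fill the whole of its tensor product
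with $k$ symmetric indices. For the four-dimensional dual graviton at
$k=2$ this product has three components. They are the two Og generators
and the $\overline{\rm Og}$ generator found in \cite{RW}.

The argument used only that $\fn$ decomposes into Young diagrams with
upper indices. It therefore also applies to $A_1^{+++}$ in four
dimensions, where $\fn=\fm$. Leaving $T$ aside, the only local algebra is
then $W\ltimes\fn[y]$, as conjectured in section 7.2 of \cite{RW}.

\section{The forms and the classification}

By the previous section $N=M\oplus\fm[y]$, where $M$ is a $W$-submodule
of
\begin{equation}
 \ff[y]=\bigoplus_{p=0}^D\Omega^p\otimes\RR_p
\end{equation}
and $\Omega^p$ denotes the polynomial $p$-forms. Moreover $N$ is a
subalgebra if and only if $M$ is a subalgebra modulo $\fm[y]$. In this
section we work modulo $\fm[y]$ and find all such $M$.

The first step is to show that $M$ is determined by the totally
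antisymmetric $gl(D)$ representations that it contains. The closed
$p$-forms $Z^p$ are an irreducible $W$-module. Indeed, by acting with
$P_a$ and $K^a{}_b$ one sees that a non-zero submodule contains
$\Lambda^p$. For $p\ge1$ it then contains
\begin{equation}
 \LL_{f\partial_{a_1}}\big(dy^{a_1}\cdots dy^{a_p}\big)
 =df\,dy^{a_2}\cdots dy^{a_p}
\end{equation}
for distinct indices, with no sum, and these forms span $Z^p$ by the
Poincar\'e lemma. Since $\Omega^p/Z^p\cong Z^{p+1}$, the module $\ff[y]$
has a finite composition series with factors $Z^n$. Any non-zero
subquotient thus contains some $\Lambda^n$. If two submodules $M$ and
$M'$ contain the same antisymmetric representations, then $(M+M')/M$ and
$(M+M')/M'$ contain none, and so $M=M'$.

We now list these representations. Let $\iota_a$ be the contraction with
$\partial_a$. On forms of degree $n>0$ define $h=y^a\iota_a/n$, and put
$h1=0$. Then $h^2=0$, and $dh+hd=1$ in positive degree. The
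representation $\Lambda^n$ occurs once in $\Omega^n$, as the constant
forms $\omega$, once in $\Omega^{n-1}$, as the forms $h\omega$, and in no
other $\Omega^p$. To combine the two cases we introduce an odd symbol
$\epsilon$ of rank one, with $\epsilon^2=0$, and the cone
\begin{equation}
 C=\bigoplus_{n=0}^DC_n \ ,\qquad C_n=\RR_n\oplus\epsilon\RR_{n-1} \ ,
 \qquad \delta(u+\epsilon v)=v \ .
\end{equation}
It inherits a bracket from $\RR$, again set to zero above rank $D$, and
$\delta$ maps $C_n$ to $C_{n-1}$. The copies of $\Lambda^n$ in $\ff[y]$
are then labelled by $s=u+\epsilon v\in C_n$, and they consist of the
elements
\begin{equation}
 z(\omega,s)=\omega u+(-1)^n(h\omega)v \ ,\qquad\omega\in\Lambda^n \ .
 \label{zs}
\end{equation}

Given $M$, let $S_n$ be the space of those $s\in C_n$ for which all the
$z(\omega,s)$ lie in $M$. For $n\ge1$ we have
\begin{equation}
 [P_a,z(\omega,s)]=\frac{(-1)^n}{n}\,z(\iota_a\omega,\delta s) \ ,
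\end{equation}
so that $S=\bigoplus_nS_n$ is stable under $\delta$. Conversely, for any
graded subspace $S\subset C$ that is stable under $\delta$ we define
\begin{equation}
 M(S)=\Big\{z\in\ff[y]\ :\ \hat z\equiv z+\epsilon\,dz\ \in\
 \bigoplus_n\Omega^n\otimes S_n\Big\} \ . \label{MS}
\end{equation}
This is a $W$-submodule, because Lie derivatives commute with $d$. From
eq. (\ref{zs}),
\begin{equation}
 \hat z(\omega,s)=\omega s+(-1)^n(h\omega)\,\delta s \ , \label{zhat}
\end{equation}
so the antisymmetric representations in $M(S)$ are exactly those labelled
by $S$. By the first step, every submodule equals $M(S)$ for a unique
$S$.

It remains to impose closure. The map $z\mapsto\hat z$ preserves
commutators, since $\epsilon d$ is an even derivation and
$\epsilon^2=0$. Thus $M(S)$ is a subalgebra if $S$ is one. The converse
also holds, because by eq. (\ref{zhat}) the commutator of
$\hat z(\omega,s)$ and $\hat z(\eta,s')$ has the value
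$\pm\omega\eta\,[s,s']$ at the origin. Finally, the values of $M(S)$ at
the origin include all the positive level forms if and only if setting
$\epsilon=0$ maps $S_n$ onto $\RR_n$ for each $n\ge1$.

This gives the classification. \emph{The local algebras in $D$ dimensions
are in one to one correspondence with the graded subalgebras $S$ of the
finite-dimensional algebra $C$ that are stable under $\delta$ and project
onto $\RR_n$ for $1\le n\le D$. The algebra corresponding to $S$ is}
\begin{equation}
 L(S)=W\ltimes\big(M(S)\oplus\fm[y]\big) \ . \label{LS}
\end{equation}
All its Jacobi identities hold, at every level and grade, since it is a
subalgebra of $W\ltimes\fp[y]$.

\section{$E_{11}$ and the massive supergravities}

An element $\epsilon v\in S_n$ gives, by eq. (\ref{zs}), an Og generator
of the form $y^{[a_1}R^{a_2\dots a_n]}$. This shifts an $n$-form field
strength by a constant, and it is an $\overline{\rm Og}$ generator in the
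terminology of \cite{RW}. We call a local algebra \emph{regular} if $S$
has no such non-zero element. These are the algebras relevant to
supergravity, and in this section we determine them explicitly.

For a regular algebra $S_0$ is a subalgebra $\fg'\subset\RR_0$, and
\begin{equation}
 S_n=\{u+\epsilon\,\Theta u\ :\ u\in\RR_n\} \ ,\qquad 1\le n\le D \ ,
\end{equation}
for some linear maps $\Theta:\RR_n\to\RR_{n-1}$. We set
$\Theta\RR_0=0$. Stability under $\delta$ and closure become
\begin{equation}
 \Theta\RR_1\subset\fg' \ ,\qquad\Theta^2=0 \ ,\qquad
 \Theta[u,v]=[\Theta u,v]+(-1)^p[u,\Theta v] \ , \label{der}
\end{equation}
where $u,v\in\fg'\oplus\RR_{>0}$ have ranks $p,q$ with $p+q\le D$. From
now on we let $d$, $h$ and $\Theta$ act as zero on $\fm[y]$. Eqs.
(\ref{MS}) and (\ref{LS}) then give
\begin{equation}
 \tilde E_{11,D}^{local}=W\ltimes N_\Theta \ ,\qquad
 N_\Theta=\{z\in(\fg'\oplus\fn)[y]\ :\ dz=\Theta z\} \ . \label{main}
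\end{equation}
The massless algebra $E_{11,D}^{local}$ is the case $\Theta=0$,
$\fg'=\fg$.

\subsection{The constraints}

To solve eq. (\ref{der}) we need generators and relations for
$\RR_{>0}$. These are known from \cite{HJL}, but a derivation that covers
all our cases is short. For each deleted node $i$ the Chevalley generator
\begin{equation}
 e_i=dy^{D-p_i+1}\cdots dy^D\,v_i
\end{equation}
is the lowest weight vector of a level zero module
$\Lambda^{p_i}\otimes V_i$. Here $p_i=1$ for $D\le9$, $p_i=1,2$ for IIA,
$p_i=2$ for IIB and $p_i=3$ for $D=11$. Two deleted nodes are never
adjacent. The Serre elements that are non-linear in these modules are
thus $[e_i,[e_i,e_j]]$, with $j$ a neighbour of $i$, and $[e_i,e_j]$,
with $i$ and $j$ both deleted.

Take the free Lie algebra on $\bigoplus_i\Lambda^{p_i}\otimes V_i$ and
divide by the ideal generated by the level zero modules of these Serre
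elements. The result maps onto $\fn$. Once the positive root generators
of level zero are adjoined, it is generated by $e_1,\dots,e_{11}$ and
these obey all the Serre relations. Since those relations define the
positive root subalgebra of $E_{11}$ (\cite{Kac}, Theorem 9.11), the map
is an isomorphism.

Each of the above Serre elements is a lowest weight vector. It carries
the index $D$ twice, and so has mixed symmetry, unless $p_i=1$ and
$e_j=K^{D-1}{}_D$. In that case it is a multiple of
$dy^{D-1}dy^D[v_i,v_i]$. Now let $\mathcal{B}$ be any Lie superalgebra
with ranks $1,\dots,D$. A homomorphism $\RR_{>0}\to\mathcal{B}$ is the
same as a $gl(D)$-covariant homomorphism
$\fn\to\bigoplus_p\Lambda^p\otimes\mathcal{B}_p$, and for the latter the
relations of mixed symmetry hold automatically. Hence, up to rank $D$,
the superalgebra $\RR_{>0}$ is the free Lie superalgebra $\mathcal{F}$ on
the $V_i$ modulo the ideal $I$ generated by
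\begin{equation}
 [v,v] \ ,\qquad v\in\mathcal{O}\equiv\bigcup_{p_i=1}G\,v_i \ .
 \label{rel}
\end{equation}

Consider first $3\le D\le9$, where $\RR_1$ generates $\RR_{>0}$. Then
$\Theta$ is determined by its restriction $\theta:\RR_1\to\RR_0$. We
apply eq. (\ref{der}) to the relations (\ref{rel}), and to the bracket of
$\fg'$ with $\RR_1$. We find that $\fg'$ must leave $\theta$ invariant
and that
\begin{align}
 [\theta v,v]&=0 && (v\in\mathcal{O}) \ , \label{lin}\\
 \theta[\theta u,v]&=[\theta u,\theta v] && (u,v\in\RR_1) \ .
 \label{quad}
\end{align}

These conditions are also sufficient. Eq. (\ref{quad}) says that
$\theta\RR_1$ is a subalgebra of the stabiliser of $\theta$, and we take
for $\fg'$ any subalgebra between the two. Since $\mathcal{F}$ is free,
$\theta$ extends to an odd derivation
$\Theta:\mathcal{F}\to\RR_0\ltimes\mathcal{F}$. By eq. (\ref{lin}) it
annihilates the generators of $I$, and $I$ is stable under $\RR_0$, so
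$\Theta I\subset I$. The commutator of $\Theta$ with an element of $\fg'$
is a derivation that vanishes on $\RR_1$, and is thus zero. Therefore
$\Theta$ is an odd derivation of $\fg'\ltimes(\mathcal{F}/I)$. Its square
is a derivation that vanishes on $\fg'$ and $\RR_1$, so $\Theta^2=0$.

For IIA we denote the generators of ranks one and two by $r_1$ and $r_2$.
The only relation is $[r_1,r_1]=0$, and the dilaton generator obeys
$[R,r_1]=-r_1$ and $[R,r_2]=r_2$. Eq. (\ref{lin}) and the condition
$\Theta^2r_2=0$ give
\begin{equation}
 \Theta r_1=\mu(R+T) \ ,\qquad\Theta r_2=m\,r_1 \ ,\qquad m\mu=0 \ .
 \label{IIA}
\end{equation}
On both branches $\Theta\RR_1$ leaves $\Theta$ invariant, so the argument
for sufficiency applies as before. The branches are the Romans theory
\cite{Romans} and the gauged theory of \cite{HLW}. For IIB and for $D=11$
there are no forms of adjacent ranks, and $\Theta=0$.

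We have shown that \emph{the regular local algebras are exactly the
algebras (\ref{main}). Here $\Theta$ is given by a solution of eqs.
(\ref{lin}) and (\ref{quad}) for $3\le D\le9$, it is given by eq.
(\ref{IIA}) for IIA, and it vanishes for IIB and for $D=11$. The only
other freedom is the choice of $\fg'$ between $\Theta\RR_1$ and the
stabiliser of $\Theta$.}

Eqs. (\ref{lin}) and (\ref{quad}) are the usual linear and quadratic
constraints on the embedding tensor, the first in the form used in
\cite{THA}. The solutions of the linear constraint with values in $\fg$
fill the representation of the $(D-1)$-forms \cite{RSW}, and allowing $T$
adds the trombone gaugings \cite{LS,Ric}. What is new is that the two
constraints suffice for the whole local algebra, and that there are no
other regular algebras.

\subsection{The commutators}

To compare with \cite{RW} we write $N_\Theta$ as a deformation of the
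algebra $\mathcal{Z}=\{z\in(\fg'\oplus\fn)[y]:dz=0\}$. The operator
$\Theta$ anticommutes with $d$ and $h$. For $z\in\mathcal{Z}$ define
\begin{equation}
 \tilde z=z+h\Theta z \ . \label{tilde}
\end{equation}
Since $\Theta z$ is closed and of positive degree,
$d\tilde z=\Theta z=\Theta\tilde z$, and so $\tilde z\in N_\Theta$. The
map $z\mapsto\tilde z$ is a bijection whose inverse is the projector
\begin{equation}
 \Pi=1-hd \ .
\end{equation}
Indeed $\Pi\tilde z=z$ because $hdh=h$, while for $w\in N_\Theta$ we have
$\Pi w=w-h\Theta w$ and $(h\Theta)^2=0$.

Applying $\Pi$ to the undeformed commutators we obtain
\begin{align}
 [\xi,\tilde z]&=\big(\LL_\xi z+\Pi\,\LL_\xi h\Theta z\big)^{\sim} \ ,
 \nonumber\\
 [\tilde z,\tilde w]&=\big([z,w]+\Pi[h\Theta z,w]+\Pi[z,h\Theta w]
 +[h\Theta z,h\Theta w]_\fm\big)^{\sim} \ . \label{comm}
\end{align}
In the last term only the part of mixed symmetry survives. The form part
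is built from products of forms annihilated by $y^a\iota_a$, and it is
therefore annihilated by $\Pi=dh$. Eq. (\ref{comm}) gives every
commutator involving $N_\Theta$. It shows that those of the forms and of
their Og generators are exactly linear in the mass, modulo $\fm[y]$. This
was asserted in \cite{RW} for the nine-dimensional example.

As a check we take the Romans theory, working modulo $\fm[y]$. Writing
$b(n)$ for $n$ antisymmetric indices, the massless commutators that we
need from eq. (5.1) of \cite{RW} are
\begin{align}
 [R^a,R^{b(5)}]&=-R^{ab(5)} \ , & [R^a,R^{b(6)}]&=0 \ , &
 [R^a,R^{b(7)}]&=3R^{ab(7)} \ ,\nonumber\\
 [R^{a(2)},R^{b(5)}]&=R^{a(2)b(5)} \ , &
 [R^{a(2)},R^{b(6)}]&=-2R^{a(2)b(6)} \ , &
 [R^{a(2)},R^{b(7)}]&=R^{a(2)b(7)} \ .
\end{align}
The first Og generators are $K^{a,b(n)}=y^{[a}R^{b(n)]}-y^aR^{b(n)}$.
Eq. (\ref{tilde}) gives $\tilde R^{ab}=R^{ab}+m\,y^{[a}R^{b]}$, and the
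5-form is undeformed as there is no 4-form. Then
\begin{equation}
 [\tilde R^{a_1a_2},R^{b(5)}]=R^{a_1a_2b(5)}-m\,y^{[a_1}R^{a_2]b(5)}
 =\tilde R^{a_1a_2b(5)}+mK^{[a_1,a_2]b(5)} \ ,
\end{equation}
where $\tilde R^{c_1\dots c_7}=R^{c_1\dots c_7}-m\,y^{[c_1}R^{c_2\dots
c_7]}$. Next put $X=y^{[a_1}R^{a_2]b(7)}$ and
$Y=y^{[b_1}R^{|a_1a_2|b_2\dots b_7]}$. The totally antisymmetric
combination is $Z=(2X+7Y)/9$, and $K^{[a_1,a_2]b(7)}=Z-X$. Hence
\begin{equation}
 [\tilde R^{a_1a_2},\tilde R^{b(7)}]=R^{a_1a_2b(7)}+m(3X+2Y)
 =\big(R^{a_1a_2b(7)}+5mZ\big)-\frac{17}{7}\,mK^{[a_1,a_2]b(7)} \ .
\end{equation}
The term in parentheses is the deformed 9-form. Since
$[z,P_a]=-\partial_az$, these results reproduce eqs. (5.7)--(5.10) of
\cite{RW}, which were obtained there from Jacobi identities. The
stabiliser of $\Theta$ is spanned by $R-2T$, and the generator
$\tilde R=R-2T+2K$ obeys $[\tilde R,P_a]=-2P_a$, which is eq. (5.3) of
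that paper.

\section{The non-linear realisation}

We now carry out the inverse Higgs mechanism at all grades for a regular
algebra. We take the group element
\begin{equation}
 g=e^{x^aP_a}\,g_W\,e^{z}\,k \ ,\qquad
 z=\sum_{j\ge0}\tilde\phi_j \ .
\end{equation}
Here $\phi_j(x)\in\mathcal{Z}$ is homogeneous of order $j$ in $y$. The
term $\phi_0=A(x)$ contains all the positive level $E_{11}$ fields, and
the other $\phi_j$ are their Og fields. The factor $g_W$ contains the Og
fields of gravity, which are treated as in \cite{RW}, and $k$ contains
the vielbein and the scalars. The scalar generators outside $\fg'$ belong
to the larger algebra in eq. (\ref{ambient}), so their commutators are
well defined. All the sums below are finite in each degree.

Leaving out $k$, the Cartan form is $dx^a(\xi_a+G_a)$. The vector field
$\xi_a=\partial_a+\Gamma_{ab}^cy^b\partial_c+O(y^2)$ comes from
$e^{x\cdot P}g_W$, with $\Gamma^c_{ab}$ the first Og field of gravity,
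and
\begin{equation}
 G_a=\Psi(\ad z)\Big(\frac{\partial z}{\partial x^a}+\LL_{\xi_a}z\Big)
 \ ,\qquad\Psi(s)=\frac{1-e^{-s}}{s} \ . \label{G}
\end{equation}
Let $G_a^{(j)}$ be the term of order $j$ in $y$, and let $F$ be the wedge
product of $dy^a$ with the form part of $G_a^{(0)}$. The field $\Gamma$
drops out of $F$ because it is symmetric, and the $y$ derivative of $z$
enters only through $dz=\Theta z$. We are left with
\begin{equation}
 F=\Psi(\ad A)\Big(dy^a\frac{\partial A}{\partial x^a}+\Theta A\Big) \ ,
 \label{F}
\end{equation}
computed modulo $\fm$. Up to conventions this is the formula of
\cite{GHP} for the field strengths of the tensor hierarchy. Its component
in $\RR_0$ is the gauge connection.

We impose the single condition
\begin{equation}
 \Pi\,(y^aG_a)=0 \ . \label{IH}
\end{equation}
Restoring $k$, and converting the index $a$ with the vielbein, conjugates
$y^aG_a$ and adds to it a 0-form that vanishes at $y=0$. The projector
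$\Pi$ commutes with the conjugation and annihilates such 0-forms. Eq.
(\ref{IH}) is thus equivalent to the same condition on the full Cartan
form, whatever $k$ is, and it preserves both the rigid and the local
symmetries. At order $j+1$ in $y$ it reads
\begin{equation}
 (j+1)\,\Psi(\ad A)\,\phi_{j+1}=\text{terms built from }
 \phi_0,\dots,\phi_j\text{ and }\xi_a \ .
\end{equation}
The operator $\Psi(\ad A)$ is invertible and preserves $\mathcal{Z}$ and
the order in $y$. All the Og fields $\phi_j$ are therefore solved for,
algebraically and uniquely.

We claim that $G_a$ then depends on $A$ only through $F$. At lowest
order eq. (\ref{IH}) gives $y^aG^{(0)}_a=hF$, that is
$G_a^{(0)}=\partial_ahF$. For $j\ge1$ the Maurer-Cartan equation fixes
$\partial_{[a}G^{(j)}_{b]}$ in terms of $\xi_a$, the lower orders of
$G_a$ and their $x$ derivatives. We also know that
$dG_a^{(j)}=\Theta G_a^{(j-1)}$ and that $\Pi(y^aG_a^{(j)})=0$. Let
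$\Delta_a$ be the difference of two solutions of these three equations.
The first gives $\Delta_a=\partial_a\psi$ with
$\psi=y^a\Delta_a/(j+1)$. The second says that $d\psi$ is constant in
$y$, and so zero, as it has order $j$. The third then gives
$\psi=\Pi\psi=0$. The claim follows by induction.

The absence of the fields of mixed symmetry can also be seen directly.
For $w\in\fm[y]$ we have $e^we^{x\cdot P}=e^{x\cdot P}e^{w(y-x)}$, and
moving this factor through $g_W$ does not change its value at $y=0$. The
rigid transformation $g\to e^wg$ thus acts as
\begin{equation}
 e^{A(x)}\to e^{w(-x)}\,e^{A(x)} \ .
\end{equation}
Since $w$ is an arbitrary polynomial, any finite number of fields of
mixed symmetry and of their derivatives can be set to zero at a point,
while the forms are unchanged. This last argument holds for every local
algebra.

In summary, \emph{eq. (\ref{IH}) eliminates the Og fields of all the
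positive level generators, and the Cartan form is then built from $F$,
the gravitational fields, the scalars and their derivatives. All the
fields of mixed symmetry are pure gauge.}

\section{The $l$ multiplet}

We finally ask whether Og generators exist when the momentum is replaced
by the whole $l$ multiplet. Up to the Chevalley involution this is the
irreducible module $U$ whose highest weight $\varpi$ is the fundamental
weight of node 1. We let $\mathfrak{e}=E_{11}\oplus\mathbb{R}$, where the
second summand acts on $U$ by scaling.

Suppose that a Lie algebra $L$ has a subalgebra $L'$ with $L/L'\cong U$,
and that $L'$ acts on this quotient through a homomorphism
$\pi:L'\to\mathfrak{e}$. The Og generators are again the elements of
$\ker\pi$. We do not assume that the generalised translations commute, so
massive deformations are included. For $Q\in\ker\pi$ the formula
$\kappa(u)=\pi([Q,u])$ defines a linear map $\kappa:U\to\mathfrak{e}$.
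The Jacobi identity, taken modulo $L'$, gives
\begin{equation}
 \kappa(u)v=\kappa(v)u \ ,\qquad u,v\in U \ . \label{prol}
\end{equation}
The solutions form the first prolongation of $\mathfrak{e}$ \cite{GS}. We
will show that it is zero.

We need some weights of $U$ that are far from $\varpi$. Write an element
of the root lattice as $\alpha=\sum_{c=1}^{11}a_c\varepsilon_c$, where
$a_c$ counts the index $c$, and let $\ell(\alpha)=\frac13\sum_ca_c$ be
its level. With $\beta=\sum_cb_c\varepsilon_c$ we have
\begin{equation}
 (\alpha|\beta)=\sum_ca_cb_c-\ell(\alpha)\ell(\beta) \ ,\qquad
 (\varpi|\alpha)=a_1 \ .
\end{equation}
The five real roots $\varepsilon_1+\varepsilon_{2j}+\varepsilon_{2j+1}$,
$j=1,\dots,5$, are mutually orthogonal, and each has scalar product one
with $\varpi$. Reflecting $\varpi$ in all of them, and then permuting the
indices, we obtain the eleven weights
\begin{equation}
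 \lambda_c=\varpi-\beta_c \ ,\qquad
 \beta_c=\varepsilon_1+3\varepsilon_c+\sum_{b=1}^{11}\varepsilon_b \ .
\end{equation}
The norm $(\beta_c|\beta_c)$ is 10 for $c=1$ and 4 otherwise, so no
$\beta_c$ is a root. Moreover
\begin{equation}
 (\lambda_c|\alpha)=2\ell(\alpha)-3a_c \ ,\qquad
 \sum_c(\lambda_c|\alpha)=13\,\ell(\alpha) \ .
\end{equation}
For every positive root $\alpha$ there is thus a $c$ with
$(\lambda_c|\alpha)>0$. At positive level this follows from the sum, and
for $\alpha=\varepsilon_a-\varepsilon_b$ one takes $c=b$.

Let $v_0$ be the highest weight vector, and define
\begin{equation}
 U_0=\mathfrak{e}\,v_0 \ ,\qquad
 J=\{X\in\mathfrak{e}\ :\ XU\subset U_0\} \ .
\end{equation}
Eq. (\ref{prol}) gives $\kappa(v_0)\in J$. The spaces $U_0$ and $J$ are
stable under the Cartan subalgebra and under the $e_i$, and none of the
$\lambda_c$ is a weight of $U_0$. We show that $J=0$ by considering its
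weight vectors.

Let $X\ne0$ belong to a positive root $\alpha$, and choose $v\ne0$ of
weight $\lambda_c$ with $(\lambda_c|\alpha)>0$. Denote by $\dagger$ the
anti-involution exchanging $e_i$ and $f_i$. The module $U$ has a positive
definite form for which $X^\dagger$ is the adjoint of $X$, and
$[X,X^\dagger]$ acts on a weight $\lambda$ as $\nu(\lambda|\alpha)$ for
some $\nu>0$ (\cite{Kac}, Theorems 2.2 and 11.7). Then
\begin{equation}
 \langle v,XX^\dagger v\rangle=\|Xv\|^2+\nu(\lambda_c|\alpha)\|v\|^2>0
 \ .
\end{equation}
So $XU$ contains a non-zero vector of weight $\lambda_c$, and
$X\notin J$.

If $X\in J$ has weight zero, then $[e_i,X]=0$ for all $i$ by what we have
just shown. The Cartan matrix of $E_{11}$ is invertible, so $X$ is a pure
scaling, and it vanishes since $U_0\ne U$. Thus $J$ is spanned by
negative root vectors. One of greatest height commutes with all the
$e_i$, and such a vector is zero (\cite{Kac}, Lemma 1.5). Hence $J=0$,
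and every solution of eq. (\ref{prol}) vanishes on $v_0$.

If $\kappa$ is a solution, so is $u\mapsto[Y,\kappa(u)]-\kappa(Yu)$ for
any $Y\in E_{11}$. The common kernel of all the solutions is therefore a
submodule of $U$. It contains $v_0$, so it is all of $U$, and $\kappa=0$.

It follows that $[Q,L]\subset\ker\pi$ for every Og generator $Q$.
\emph{If space-time is built from the whole $l$ multiplet, the Og
generators form an ideal, and they move neither the coordinates nor the
$E_{11}$ fields.} Since $\pi$ was not required to be surjective, this
remains true if the negative level generators are discarded.

\section{Conclusions}

We have determined all the local extensions of the non-negative level
part of $E_{11}$ that obey conditions (i)--(iii). They are the algebras
of eq. (\ref{LS}), and the regular ones are those of eq. (\ref{main}).
This establishes the existence and uniqueness of the algebras proposed in
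\cite{RW,RSW,Ric}, with all the generators of mixed symmetry and all the
Og generators included. The known constraints on the embedding tensor are
the only obstruction.

The results also mark the limits of the method. On ordinary space-time
the diffeomorphisms alone, through eq. (\ref{key}), force every field of
mixed symmetry to be pure gauge. This agrees with the obstructions to an
interacting dual graviton found in \cite{nogo}. It does not affect the
linearised curvatures of these fields \cite{unf}, which are not required
to be covariant under $W$. On the generalised space-time there are no
non-trivial Og generators at all. The local transformations studied in
\cite{gauge,ExFT} are not excluded by this, but they cannot arise as the
rigid transformations of a non-linear realisation of the type considered
in section 7.

Our analysis concerns the bosonic gauge structure, and it does not derive
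the duality relations or the scalar potential. It also leaves out
deformations in which a commutator of two Og generators contains an
$E_{11}$ generator, as these violate condition (ii). Higher derivative
corrections of Green-Schwarz type would be of this kind, and it would be
interesting to classify them as well.

\end{document}
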